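# The direct linearization scheme with the Lamé function and side conditions: Dislocations of periodic KP waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add finitely many side conditions to the elliptic direct linearization (DL) scheme of Li, Sun and Zhang for the KP-II equation. For a class of positive measures, not necessarily discrete, we prove that the scheme is uniquely solvable at every point and gives real nonsingular solutions. We determine exactly which of these solutions approach the cnoidal wave in all directions of the plane. Apart from the wave itself, they are dislocations: their phase winds around infinity by a nonzero number of wavelengths. For smooth data, a dislocation of charge $\pm n$ opens at large time into $n$ curved dark solitons along a bounded arc. Finally, every real nonsingular finite-gap wave with a smooth spectral curve of genus $g$ admits dislocations with every Burgers vector in $\mathbb Z^g$.

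## 1 Introduction

Direct linearization produces solutions of an integrable equation from a linear integral equation in the spectral parameter. Fokas and Ablowitz introduced it for the KdV equation [1] and extended it [2] to the Kadomtsev–Petviashvili (KP) equation. We consider the KP-II case,

$$(u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0. \tag{1.1}$$

General backgrounds were treated in [3], and the link with Fredholm determinants was studied in [4].

Solitons on a cnoidal wave go back to [5]. They were later built from Lamé functions by lattice DL [6] and by the bilinear method [7]. Li, Sun and Zhang [8] then gave an elliptic DL scheme of Fokas–Ablowitz type for (1.1). Their theorem assumes that the homogeneous integral equation has only the zero solution, and their real nonsingular examples come from measures with finitely many atoms.

Web patterns on periodic backgrounds and sufficient conditions for regularity appear in [9, 10, 11], and [12] derives the elliptic solitons from Baker–Akhiezer functions. In these works the $\tau$-function is a finite sum, and the real KP-II solutions consist of line solitons that extend to infinity.

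This paper goes further in three respects.

1. We enlarge the scheme of [8] by side conditions. For arbitrary positive measures on non-crossing chords we prove its uniqueness assumption (Theorems 2.1 and 2.2).
2. We find all solutions in this class that approach the cnoidal wave in every direction, and we compute their far field. For smooth data we also compute their long-time behaviour (Theorems 3.1 and 3.2).
3. We construct such solutions on finite-gap backgrounds of every genus and in every homotopy class (Theorem 4.1).

In the notation of Section 2.1, the simplest new solution is

$$u=\frac{2\eta}{w}+2\partial_x^2\log\int_0^{2w}\Theta(x+s)\exp\Big(-\frac{\Theta'(s)}{\Theta(s)}x+\wp(s+w')y-2\wp'(s+w')t\Big)ds. \tag{1.2}$$

Far from the origin it looks everywhere like the cnoidal wave, but its phase changes by one wavelength around a large circle. It is therefore a dislocation in the sense of Nye and Berry [13]. We know of no earlier exact solutions of (1.1) of this kind. The "dislocations" of [14] are one-dimensional solitons on the cnoidal wave, which is a different notion.

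Several ingredients are known. Determinants of integrated eigenfunctions are standard in Darboux theory [15]. The convexity of real ovals is familiar from amoebas of M-curves [16, 17]. Trains of curved KP solitons on the zero background were found in [18].

Section 2 contains the scheme and its nonsingular solutions. Section 3 treats dislocations of the cnoidal wave, and Section 4 treats higher genus. Section 5 concludes.

## 2 Elliptic DL scheme with side conditions

### 2.1 The scheme

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of the lattice $\Lambda=2w\mathbb Z+2w'\mathbb Z$, where $w>0$ and $-iw'>0$. Put $\eta=\zeta(w)$, $\mathbb T=\mathbb R/2w\mathbb Z$ and

$$\vartheta(k)=\sigma(k)e^{-\eta k^2/2w},\qquad Z=\vartheta'/\vartheta,\qquad \Theta(s)=\sum_{m\in\mathbb Z}(-1)^m e^{\pi i(m^2w'+ms)/w}.$$

On the real line $\Theta$ is positive, even and $2w$-periodic. For real $s$ with $|s|<2w$, $\vartheta(s)$ has the sign of $s$. The function $Z$ is strictly decreasing on $(0,2w)$. With a constant $C_0\ne0$,

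$$\vartheta(s+w')=C_0e^{-\pi is/2w}\Theta(s). \tag{2.1}$$

The cnoidal wave is $u_0(x)=-2\wp(x+w')=2\eta/w+2\partial_x^2\log\Theta(x)$.

Fix $x_0\in\mathbb C$ such that $X=x+x_0\notin\Lambda$ for all real $x$. Define

$$\xi(k)=-Z(k)x+\wp(k)y-2\wp'(k)t,\qquad S(k,l)=\frac{\vartheta(X+k-l)}{\vartheta(X)\vartheta(k-l)}e^{\xi(k)-\xi(l)},$$

$$\psi_0(k)=\frac{\vartheta(X+k)}{\vartheta(X)\vartheta(k)}e^{\xi(k)},\qquad \psi_0^*(l)=\frac{\vartheta(X-l)}{\vartheta(X)\vartheta(-l)}e^{-\xi(l)}.$$

Up to constant factors these are the kernel and the Lamé plane wave factors of [8], with $l'=-l$. They satisfy $\partial_xS(k,l)=-\psi_0(k)\psi_0^*(l)$.

We use two known results. The first is the Frobenius formula [19] for $T_N=\vartheta(X)\det[S(k_i,l_j)]_{i,j\le N}$:

$$T_N=\vartheta\Big(X+\sum_i(k_i-l_i)\Big)\prod_i\frac{e^{\xi(k_i)-\xi(l_i)}}{\vartheta(k_i-l_i)}\prod_{i<j}\frac{\vartheta(k_i-k_j)\vartheta(l_i-l_j)}{\vartheta(k_i-l_j)\vartheta(l_i-k_j)}. \tag{2.2}$$

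The second is the elliptic $N$-soliton formula [7, 8]. If $\tau=\vartheta(X)\det[\delta_{ij}+c_jS(k_i,l_j)]$ with constants $c_j$, then $\hat\tau=e^{\eta X^2/2w}\tau$ satisfies

$$(D_xD_t+D_x^4+3D_y^2-g_2)\,\hat\tau\cdot\hat\tau=0. \tag{2.3}$$

Equation (2.3) implies that $u=2\eta/w+2\partial_x^2\log\tau$ solves (1.1). Multiplying $\tau$ by the exponential of an affine function of $(x,y,t)$ affects neither (2.3) nor $u$. We drop such factors freely.

Let $\mathcal A,\mathcal B\subset\mathbb C$ be compact sets such that $\mathcal A$, $\mathcal B$ and $\mathcal A-\mathcal B$ avoid $\Lambda$. Take finite complex measures $\lambda$ on $D=\mathcal A\times\mathcal B$, $\alpha_1,\dots,\alpha_n$ on $\mathcal A$, and $\beta_1,\dots,\beta_n$ on $\mathcal B$. We seek $\psi\in C(\mathcal A)$ and numbers $c_1,\dots,c_n$, all depending on $(x,y,t)$, such that

$$\begin{gathered}\psi(k)+\iint_D S(k,b)\psi(a)\,d\lambda(a,b)+\sum_{j=1}^n c_j\int S(k,l)\,d\beta_j(l)=\psi_0(k),\\ \int\psi\,d\alpha_i=0\qquad(i=1,\dots,n).\end{gathered} \tag{2.4}$$

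For $n=0$ this is the integral equation of [8]. Define

$$\tau=\sum_{m\ge0}\frac1{m!}\int T_{n+m}(\mathbf k,\mathbf a;\mathbf l,\mathbf b)\prod_{i=1}^n d\alpha_i(k_i)\,d\beta_i(l_i)\prod_{j=1}^m d\lambda(a_j,b_j), \tag{2.5}$$

where $(\mathbf k,\mathbf a)$ and $(\mathbf l,\mathbf b)$ are the two lists of arguments in (2.2).

**Theorem 2.1.** *The series (2.5) converges to an analytic function on $\mathbb R^3$ satisfying (2.3). The system (2.4) is uniquely solvable at $(x,y,t)$ if and only if $\tau(x,y,t)\neq0$. Where this holds,*

$$u=-2\wp(X)-2\partial_x\Big(\iint_D\psi(a)\psi_0^*(b)\,d\lambda+\sum_jc_j\int\psi_0^*\,d\beta_j\Big) \tag{2.6}$$

*equals $2\eta/w+2\partial_x^2\log\tau$ and solves (1.1).*

*Proof.* Give the compact space $\hat D=D\sqcup\{1,\dots,n\}$ the measure $\hat\lambda$ equal to $\lambda$ on $D$ and to counting measure elsewhere. For $\omega=(a,b)\in D$ put $\alpha_\omega=\delta_a$ and $\beta_\omega=\delta_b$. For $\omega,\omega'\in\hat D$ set

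$$G(\omega,\omega')=\iint S\,d\alpha_\omega\,d\beta_{\omega'},\qquad \mathsf r(\omega)=\int\psi_0\,d\alpha_\omega,\qquad \mathsf r^*(\omega)=\int\psi_0^*\,d\beta_\omega.$$

With $\mathsf v(a,b)=\psi(a)$ and $\mathsf v(j)=c_j$, the system (2.4) is equivalent to $(\mathbf 1_D+G)\mathsf v=\mathsf r$.

The operator $\mathbf 1_D+G$ is the identity plus an integral operator with continuous kernel. By Fredholm's theorem it is invertible exactly when its determinant is nonzero. In the expansion of this determinant, only the minors of $G$ that contain all of $1,\dots,n$ survive. The determinant is therefore $\tau/\vartheta(X)$. Hadamard's inequality gives locally uniform convergence in a complex neighbourhood of $\mathbb R^3$. Since $\partial_xG=-\mathsf r\otimes\mathsf r^*$,

$$\partial_x\log\big(\tau/\vartheta(X)\big)=-\int\mathsf r^*\mathsf v\,d\hat\lambda .$$

This identifies (2.6) with $2\eta/w+2\partial_x^2\log\tau$.

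It remains to prove (2.3). For $n=0$ and finitely supported $\lambda$, it is the $N$-soliton formula. A general $\lambda$ is a weak limit of finitely supported measures of bounded total variation. By Hadamard's bound and Vitali's theorem, the corresponding $\tau$-functions converge with all derivatives. So (2.3) holds for $n=0$.

Now apply this to the measure $\lambda+\kappa\sum_j\alpha_j\otimes\beta_j$. As $T_N$ is antisymmetric in its first list of arguments, each $\alpha_j\otimes\beta_j$ contributes at most once to any term. The resulting $\tau$-function is a polynomial in $\kappa$ of degree at most $n$, and its coefficient of $\kappa^n$ is (2.5). Taking the coefficient of $\kappa^{2n}$ in (2.3) finishes the proof. ∎

### 2.2 Nonsingular real solutions

The spectral torus has two real ovals, $\mathbb R$ and $w'+\mathbb R$. We put $\lambda$ on the first and the side conditions on the second, using the following data.

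**(H1)** $\nu$ is a finite positive measure with compact support in $\{0<a<b<2w\}$. For all $(a,b)$ and $(a',b')$ in the support,

$$a\ne b',\qquad (a-a')(b-b')(a-b')(b-a')\ge0.$$

The inequality says that the two chords of the circle $\mathbb T$ do not cross.

**(H2)** $\mu$ is a finite positive measure on $[0,2w)$ whose support in $\mathbb T$ has at least $n$ points. The functions $f_1,\dots,f_n\in C[0,2w]$ are real, and $\det[f_i(s_j)]>0$ whenever $0\le s_1<\dots<s_n<2w$.

For small $\varepsilon>0$ put

$$l_j=w'+ij\varepsilon,\qquad \beta_j=\delta_{l_j},\qquad x_0=(1-n)w'+\sum_jl_j,\qquad R(k)=\prod_{j=1}^n\vartheta(k-l_j),$$

and choose

$$\begin{aligned}d\alpha_j(k)&=R(k)\,e^{\pi is/2w}f_j(s)\,d\mu(s),\qquad k=s+w',\\ d\lambda(a,b)&=\frac{R(a)}{R(b)}\,e^{\pi i(1-n)(a-b)/2w}\,\vartheta(a-b)\,d\nu(a,b).\end{aligned} \tag{2.7}$$

On the second oval we write

$$p(s)=-\frac{\Theta'(s)}{\Theta(s)},\qquad q(s)=\wp(s+w'),\qquad \chi(s)=p(s)x+q(s)y-2q'(s)t .$$

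Then $p'=q+\eta/w$ and $\xi(s+w')=\chi(s)+\pi ix/2w$.

**Theorem 2.2.** *Under (H1) and (H2), the system (2.4) with the measures (2.7) is uniquely solvable at every point of $\mathbb R^3$. The solution (2.6) is real and analytic on $\mathbb R^3$.*

*Proof.* Insert (2.7) and (2.2) into (2.5). The first theta factor in (2.2) is $\vartheta(x+\Sigma+w')$, where $\Sigma=\sum s_i+\sum(a_j-b_j)$. Each chord $(a,b)$ interacts with the pairs $(k_i,l_i)$ through

$$\prod_{i=1}^n\frac{\vartheta(a-k_i)\vartheta(b-l_i)}{\vartheta(a-l_i)\vartheta(b-k_i)}=\frac{R(b)}{R(a)}\,e^{\pi in(a-b)/2w}\prod_{i=1}^n\frac{\Theta(s_i-a)}{\Theta(s_i-b)}.$$

The pairs $(k_i,l_i)$ themselves contribute a nonzero constant times $\prod_{i<j}\vartheta(s_j-s_i)/\prod_iR(k_i)$, besides exponentials.

By (2.1), all factors $R$ and all complex phases now cancel against (2.7), apart from an overall factor that we drop. Antisymmetrizing in the $s_i$ gives $\tau=\sum_{m\ge0}\tau_m$, where

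$$\tau_m=\frac1{m!}\int\Theta(x+\Sigma)\,e^{\sum_i\chi(s_i)+\sum_j(\xi(a_j)-\xi(b_j))}\prod_{i,j}\frac{\Theta(s_i-a_j)}{\Theta(s_i-b_j)}\prod_{j<j'}A_{jj'}\;dM\prod_{j=1}^md\nu(a_j,b_j). \tag{2.8}$$

Here

$$A_{jj'}=\frac{\vartheta(a_j-a_{j'})\vartheta(b_j-b_{j'})}{\vartheta(a_j-b_{j'})\vartheta(b_j-a_{j'})},\qquad dM=\det[f_i(s_j)]\prod_{i<j}\vartheta(s_j-s_i)\prod_id\mu(s_i),$$

and $M$ lives on $s_1<\dots<s_n$. For $n=0$, $M$ is a unit mass.

By (H1), $A_{jj'}\ge0$. By (H2), $M$ is positive and nonzero. Hence $\tau\ge\tau_0>0$, and Theorem 2.1 applies. ∎

The non-crossing condition cannot be dropped. If two chords cross, then $A_{12}<0$. With weight $c$ on each, $\tau(0,0,0)$ is a quadratic in $c$ with positive constant term and negative leading coefficient, so it vanishes for some $c>0$.

For $n=0$ and finitely supported $\nu$, (2.8) is the elliptic soliton formula of [8]. Its reductions extend to arbitrary measures:

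- The chords $b=2w-a$ never cross. So every finite positive measure with compact support in $0<a<w$ gives a nonsingular KdV solution.
- If $2\wp'+b_0\wp$ takes equal values at the two ends of each chord in (H1), we obtain nonsingular solutions of the extended Boussinesq equation of [8].

We shall need two estimates. Formula (2.2) at $X=w'$ and Hadamard's inequality give $\prod_{j<j'} A_{jj'}\le C^mm^{m/2}$. Hence, with $I=\int e^{\xi(a)-\xi(b)}d\nu$,

$$\tau_1\ge C_1I\,\tau_0,\qquad \tau_m\le\frac{m^{m/2}}{m!}(C_2I)^m\tau_0, \tag{2.9}$$

where $C_1,C_2>0$ do not depend on $(x,y,t)$.

## 3 Dislocations of the cnoidal wave

### 3.1 The far field

Write $(x,y)=r(\cos\phi,\sin\phi)$.

**Definition 3.1.** A solution $u$ is *asymptotically cnoidal* at time $t$ if there is a continuous $\mathbb T$-valued function $\Phi$, defined for large $r$, such that

$$u(x+x',y,t)-u_0\big(x+x'+\Phi(x,y)\big)\to0\qquad(r\to\infty) \tag{3.1}$$

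uniformly in $\phi$ and locally uniformly in $x'$. The degree of $\Phi$ on large circles is the *charge* of $u$. A solution with nonzero charge is a *dislocation*.

Since $2w$ is the least period of $u_0$, two admissible functions $\Phi$ differ by $o(1)$. So the charge is well defined.

Put $\gamma=(p,q)$ and $h_\phi=p\cos\phi+q\sin\phi$.

**Proposition 3.1.** *For every $\phi$, the function $h_\phi$ has exactly two critical points on $\mathbb T$, both nondegenerate. Its maximizer $s(\phi)$ defines an analytic homeomorphism $\mathbb R/2\pi\mathbb Z\to\mathbb T$ of degree $-1$. In particular, $\gamma$ is a simple, strictly convex closed curve.*

*Proof.* The derivative $h_\phi'$ is the restriction to $w'+\mathbb R$ of $(\wp+\eta/w)\cos\phi+\wp'\sin\phi$, an elliptic function of order $2$ or $3$. On $\mathbb T$ it has at least two distinct zeros, and an even number counted with multiplicity. So it has exactly two, both simple, and $s(\phi)$ is analytic.

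The vector $\gamma'$ never vanishes, since otherwise some $h_\phi'$ would have a double zero. Thus $s(\phi)=s(\phi')$ forces $\phi'=\phi$ or $\phi'=\phi+\pi$. The latter is impossible because $s(\phi+\pi)$ minimizes $h_\phi$. Hence $s$ is injective, and so a homeomorphism.

Finally, $q$ is least at $2w$ and greatest at $w$, and $p$ is positive exactly on $(w,2w)$. So $s(-\pi/2)=2w$, $s(0)\in(w,2w)$ and $s(\pi/2)=w$, which gives the degree. ∎

We call the data *smooth* if all of the following hold:

- $\nu=0$ and $n\ge1$;
- $\mu$ has a smooth positive density on $\mathbb T$;
- $(f_j)$ is a real basis of the span of $e^{\pi i(2j-n-1)s/2w}$, $j=1,\dots,n$, oriented so that (H2) holds.

Then $\det[f_i(s_j)]$ is a positive multiple of $\prod_{i<j}\sin\frac{\pi(s_j-s_i)}{2w}$. Therefore

$$dM=\rho(\mathbf s)\prod_{i<j}\sin^2\frac{\pi(s_j-s_i)}{2w}\,d\mathbf s, \tag{3.2}$$

with $\rho$ smooth, positive and symmetric on $\mathbb T^n$. Solution (1.2) has smooth data with $n=1$.

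If $\nu=0$ and either $n=0$ or $\operatorname{supp}\mu$ has exactly $n$ points, then $\tau$ is a single term and $u$ is a translate of $u_0$. We call this case trivial.

**Theorem 3.1.** *Let $u$ be a nontrivial solution from Theorem 2.2, and fix $t$. Then $u$ is asymptotically cnoidal if and only if $\nu=0$ and $\operatorname{supp}\mu=\mathbb T$. In that case (3.1) holds with*

$$\Phi=n\,s(\phi),$$

*so $u$ is a dislocation of charge $-n$, and $u(x,-y,t)$ is one of charge $n$. For smooth data the error in (3.1) is $O(1/r)$.*

*Proof.* We use Laplace's principle in the following form. Let $M$ be a nonzero finite positive measure on a compact metric space. Let continuous functions $H_i$ tend uniformly to $H$, and let $r_i\to\infty$. Then every weak limit of the normalized measures $e^{r_iH_i}dM$ is carried by the maximizers of $H$ on $\operatorname{supp}M$.

For $\nu=0$, let $\mathbb P$ be the normalization of $e^{\sum\chi(s_i)}dM$, viewed on unordered $n$-tuples in $\mathbb T$. Let $\mathbb E$ be its expectation. Put

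$$\mathcal P=\sum p(s_i),\qquad \mathcal Q=\sum q(s_i),\qquad \mathcal R=-2\sum q'(s_i).$$

Up to a factor independent of the primed variables,

$$\tau(x+x',y+y',t+t')=\mathbb E\big[\Theta(x+x'+\Sigma)\,e^{\mathcal Px'+\mathcal Qy'+\mathcal Rt'}\big]. \tag{3.3}$$

Every sequence with $r\to\infty$ has a subsequence along which $\phi\to\phi_0$, $x\to\bar x$ in $\mathbb T$, and $\mathbb P\to\mathbb P_\infty$ weakly. Along it, the right side of (3.3) converges locally uniformly, with all derivatives, to a positive function $\tau_\infty$.

The measure $\mathbb P_\infty$ is carried by the maximizers of $\sum h_{\phi_0}(s_i)$ on $\operatorname{supp}M$. By (H2), $\operatorname{supp}M$ consists of the tuples from $\operatorname{supp}\mu$ in which no isolated point is repeated.

*Step 1: sufficiency.* If $\operatorname{supp}\mu=\mathbb T$, the only maximizer has all $s_i=s(\phi_0)$. Then $\tau_\infty$ is $\Theta(\bar x+x'+ns(\phi_0))$ times an exponential, which proves (3.1).

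For smooth data, substitute $s_i=s(\phi)+r^{-1/2}v_i$ in (3.2). The leading density is $\prod_{i<j}(v_j-v_i)^2e^{h_\phi''(s(\phi))|\mathbf v|^2/2}$, which is even in $\mathbf v$. The terms of order $r^{-1/2}$ are odd and integrate to zero. So the expectation of a smooth function is its value at the maximizer plus $O(1/r)$, uniformly in $\phi$. Applying this to (3.3) and its $x'$-derivatives gives the rate.

*Step 2: necessity of $\nu=0$.* For $L\in2w\mathbb N$, suppressing $y$ and $t$, put

$$\Delta_L=\log\frac{\tau(x+L)\tau(x-L)}{\tau(x)^2}=\int_{-L}^L(L-|x'|)\Big(\frac{u(x+x')}2-\frac\eta w\Big)dx'.$$

This vanishes for every translate of $u_0$. So (3.1) implies $\Delta_L\to0$ as $r\to\infty$.

Suppose $\nu\ne0$. On its support, $Z(a)-Z(b)\ge\delta$ for some $\delta>0$. Hence for every $y$ there is an $x$ with $I=1$, and then $I(x-L)\ge e^{\delta L}$. At such a point (2.9) gives

$$\tau(x)\le C\tau_0(x),\qquad \tau(x-L)\ge C_1e^{\delta L}\tau_0(x-L),\qquad \tau(x+L)\ge\tau_0(x+L).$$

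Since $L$ is a period of $\Theta$, the Cauchy–Schwarz inequality gives $\tau_0(x+L)\tau_0(x-L)\ge\tau_0(x)^2$. Thus $\Delta_L\ge\delta L-C'$, with $C'$ independent of $L$ and $y$. Fixing a large $L$ and letting $y\to\infty$ contradicts (3.1).

*Step 3: if $\nu=0$ and (3.1) holds, every $\mathbb P_\infty$ is a point mass.* By (3.1),

$$\tau_\infty(x',0,0)=C\,\Theta(x'+c)e^{\kappa x'}$$

for some constants $C,c,\kappa$. Letting $x'\to\pm\infty$ shows that $\mathcal P=\kappa$ almost surely. The zeroth and first Fourier coefficients then give $C=1$ and $|\mathbb E_\infty e^{\pi i\Sigma/w}|=1$. So $\Sigma$ is almost surely constant in $\mathbb T$, and

$$\tau_\infty=\Theta(x'+c)\,e^{\kappa x'}\,\mathbb E_\infty\big[e^{\mathcal Qy'+\mathcal Rt'}\big].$$

Both $\tau_\infty$ and $\Theta$ satisfy (2.3). In terms of $F=\log\hat\tau$, that equation reads

$$F_{xt}+F_{xxxx}+6F_{xx}^2+3F_{yy}=g_2/2 .$$

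Subtracting the two instances gives $\partial_{y'}^2\log\mathbb E_\infty[e^{\mathcal Qy'}]=0$. So $\mathcal Q$ is almost surely constant too.

It remains to show that $(\mathcal P,\mathcal Q)$ distinguishes the maximizers. Let $\ell$ be the lowest value of $h_{\phi_0}$ on a maximizing tuple. Every point of $\operatorname{supp}\mu$ above level $\ell$ is isolated and occurs in the tuple, since otherwise the sum could be increased. There are fewer than $n$ such points, so no maximizer lies entirely above $\ell$. Hence all maximizers have the same $\ell$ and the same points above it.

The level set $\{h_{\phi_0}=\ell\}$ has at most two points $s_\pm$. Two different maximizers therefore have values of $(\mathcal P,\mathcal Q)$ that differ by a nonzero multiple of $\gamma(s_+)-\gamma(s_-)\ne0$. This proves Step 3.

*Step 4: necessity of full support.* Let $\nu=0$, and let $\operatorname{supp}\mu\ne\mathbb T$ have more than $n$ points. We find a limit $\mathbb P_\infty$ that is not a point mass.

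Suppose first that $\operatorname{supp}\mu$ has an isolated point $s_+$. Let $N\in\{0,1\}$ count its occurrences in the tuple. This is a continuous function on $\operatorname{supp}M$. In the direction with $s(\phi)=s_+$ we have $\mathbb EN\to1$, and in the opposite direction $\mathbb EN\to0$. So every large circle contains a point with $\mathbb EN=1/2$. A limit along such points is not a point mass.

Suppose next that there is no isolated point, and let $s_\pm$ be the ends of a gap in the support. While $s(\phi)$ lies in the closed gap, Proposition 3.1 shows that the maximizing tuples contain only $s_+$ and $s_-$. Let $N=\sum_if(s_i)$, where $f$ is continuous on $\mathbb T$, $f(s_+)=1$ and $f(s_-)=0$.

Along this arc of directions, $\mathbb EN$ passes from $n+o(1)$ to $o(1)$. So it takes the value $1/2$ on every large circle. Since $N$ is an integer on the maximizers, the limit is again not a point mass.

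In both cases Step 3 shows that (3.1) fails. ∎

Thus no nontrivial finite soliton solution from Theorem 2.2 is asymptotically cnoidal. Also, the far field of these dislocations depends only on $n$, and not on $\mu$, the $f_j$ or $t$.

### 3.2 Long-time behaviour

Let the data be smooth and let $t>0$. Put

$$v=(x/t,\,y/t),\qquad F_v(s)=v\cdot\gamma(s)-2q'(s),$$

so that $\chi=tF_v$. Let $\Gamma$ be the set of $v\in\mathbb R^2$ for which $F_v$ has more than one maximizer on $\mathbb T$.

**Proposition 3.2.** *The set $\Gamma$ is a bounded, real-analytic, open arc. For $v\in\Gamma$ there are exactly two maximizers, and both are nondegenerate.*

*Proof.* The derivative $F_v'$ is the restriction of an elliptic function of order $4$. Two maxima force two minima. So for $v\in\Gamma$ it has exactly four zeros on $\mathbb T$, all simple.

For nearby $v$, the two local maxima continue analytically as $s_\pm(v)$. There $\Gamma$ is the zero set of $F_v(s_+)-F_v(s_-)$, whose gradient is $\gamma(s_+)-\gamma(s_-)\neq0$. Thus $\Gamma$ is an analytic curve. It is bounded because, by Proposition 3.1, $F_v$ has only two critical points when $|v|$ is large.

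Let $H(v)=\max F_v$, and let $K$ be the open region bounded by $\gamma$. For $\kappa\in K$, the convex function $H(v)-\kappa\cdot v$ tends to infinity with $|v|$. It is minimal at $v$ exactly when $\kappa$ lies in the subdifferential of $H$ at $v$. This subdifferential is the convex hull of the $\gamma$-images of the maximizers of $F_v$. So every minimum point lies on $\Gamma$. By strict convexity of $\gamma$, every point of $\Gamma$ arises in this way.

The minimum point is unique. Indeed, let $v\ne v'$ be two of them, and let $s_\pm$ be the maximizers for $v$. Write $\kappa=\varsigma\gamma(s_+)+(1-\varsigma)\gamma(s_-)$ with $0<\varsigma<1$. Then

$$H(v')\ge\varsigma F_{v'}(s_+)+(1-\varsigma)F_{v'}(s_-)=H(v)+\kappa\cdot(v'-v)=H(v').$$

So $s_\pm$ also maximize $F_{v'}$. The function $(v-v')\cdot\gamma$ then has equal values at two critical points, contrary to Proposition 3.1. We obtain a continuous surjection $K\to\Gamma$, so $\Gamma$ is nonempty and connected.

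Finally, suppose $s(\phi)$ maximizes $F_v$. Then it is the only maximizer at $v+\varrho(\cos\phi,\sin\phi)$ for every $\varrho>0$. So from every point of the plane there is an open ray that misses $\Gamma$, and $\Gamma$ cannot be a closed curve. ∎

**Theorem 3.2.** *Let the data be smooth, and let $t\to+\infty$.*

*(i) For $v\notin\Gamma$ let $s_*(v)$ be the maximizer of $F_v$. Then*

$$u(x,y,t)-u_0\big(x+ns_*(v)\big)\to0$$

*uniformly for $v$ in any closed subset of $\mathbb R^2$ disjoint from $\Gamma$.*

*(ii) Each point of $\Gamma$ has a neighbourhood carrying positive continuous functions $C_0(v),\dots,C_n(v)$ with the following property. Put*

$$\Xi=t\big(F_v(s_+)-F_v(s_-)\big),\qquad \mathbf k=\gamma(s_+)-\gamma(s_-).$$

*Then, uniformly for $v$ in the neighbourhood and for bounded $(x',y')$,*

$$u(x+x',y+y',t)=\frac{2\eta}w+2\partial_{x'}^2\log\sum_{j=0}^nC_j\,t^{j(n-j)}e^{j(\Xi+\mathbf k\cdot(x',y'))}\,\Theta\big(x+x'+js_++(n-j)s_-\big)+o(1). \tag{3.4}$$

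*Here $v$ is held fixed in the differentiation.*

*Proof.* (i) As $v$ ranges over the closed set, the functions $F_v/(1+|v|)$ have compact closure in $C(\mathbb T)$. The only additional limits are functions $h_\phi$. Every function in the closure has a unique maximizer, so Laplace's principle and (3.3) apply as before.

(ii) Choose small disjoint arcs around $s_\pm$. Shrink the neighbourhood so that $F_v\le\max F_v-\delta$ off these arcs, for some $\delta>0$. Tuples with a point off the arcs make an exponentially small relative contribution to $\tau$.

Consider the tuples with $j$ points near $s_+$ and $n-j$ points near $s_-$, and rescale both clusters by $t^{-1/2}$. In (3.2), a cluster of $j$ points yields $t^{-j(j-1)/2}$ from the sines and $t^{-j/2}$ from the differentials. The factors joining the two clusters have a positive limit. This part of $\tau(x+x',y+y',t)$ therefore equals

$$\begin{aligned}&C_j\,t^{-(j^2+(n-j)^2)/2}\,e^{t(jF_v(s_+)+(n-j)F_v(s_-))}\\&\qquad\times\Big[\Theta\big(x+x'+js_++(n-j)s_-\big)\,e^{(j\gamma(s_+)+(n-j)\gamma(s_-))\cdot(x',y')}+o(1)\Big].\end{aligned}$$

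Here $C_j(v)>0$ is a convergent Gaussian integral, and the expansion also holds after differentiation in $x'$. All leading terms are positive, so we may sum over $j$ and take logarithmic derivatives. Removing the common factor gives (3.4). ∎

In (3.4), the terms $j$ and $j+1$ balance on the curve

$$\Xi=(2j+1-n)\log t,\qquad j=0,\dots,n-1.$$

At bounded distance from this curve the other terms are negligible. The two remaining terms form the one-soliton $\tau$-function with both spectral points on $w'+\mathbb R$, which is a dark soliton. Between the curves one term dominates, and $u$ is cnoidal.

The dislocation thus opens into exactly $n$ dark solitons that follow the arc $t\Gamma$ at mutual distances of order $\log t$. The case $t\to-\infty$ follows from the symmetry $(x,t,s)\mapsto(-x,-t,-s)$.

## 4 Finite-gap backgrounds

Let $\mathcal C$ be a compact Riemann surface of genus $g$ with an antiholomorphic involution having $g+1$ ovals $\mathcal C_0,\dots,\mathcal C_g$. Fix $P_\infty\in\mathcal C_0$ and a real local parameter $\kappa^{-1}$ there. Take $\mathcal C_1,\dots,\mathcal C_g$ as the $a$-cycles.

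Let $A$ be the Abel map, $\theta$ the Riemann theta function and $E$ the prime form. Let $\Omega_1,\Omega_2,\Omega_3$ be the abelian integrals with zero $a$-periods and principal parts $\kappa,\kappa^2,-4\kappa^3$ at $P_\infty$. Denote their vectors of $b$-periods by $2\pi iU$, $2\pi iV$, $2\pi iW$. Put

$$\xi=\Omega_1x+\Omega_2y+\Omega_3t,\qquad \mathbf z=Ux+Vy+Wt.$$

We use the following standard facts [20, 21]. The vectors $U,V,W$ are real, and $\theta>0$ on $\mathbb R^g$. The differentials $dA$, $d\Omega_m$ and $d_Pd_Q\log E(P,Q)$ are real along the ovals. With a real constant $c$, the functions

$$u_{\mathbf d}=c+2\partial_x^2\log\theta(\mathbf z+\mathbf d),\qquad \mathbf d\in\mathbb R^g/\mathbb Z^g,$$

solve (1.1). By [21], every real nonsingular finite-gap solution with a smooth spectral curve arises in this way.

For $\mathbf d'\in\mathbb C^g$ put

$$T_N=\theta\Big(\mathbf z+\mathbf d'+\sum_i\big(A(P_i)-A(Q_i)\big)\Big)\,e^{\sum_i(\xi(P_i)-\xi(Q_i))}\,\frac{\prod_{i<j}E(P_i,P_j)E(Q_j,Q_i)}{\prod_{i,j}E(P_i,Q_j)}. \tag{4.1}$$

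Fay's identity [20] states that $T_N=T_0\det[S(P_i,Q_j)]$, where $S=T_1/T_0$.

Moreover, $T_0\det[\delta_{ij}+c_jS(P_i,Q_j)]$ is a KP $\tau$-function after multiplication by the exponential of a fixed quadratic form. This is the result of applying vertex operators to the finite-gap $\tau$-function [10, Section 3], continued analytically in the points $P_i,Q_i$.

The last two paragraphs of the proof of Theorem 2.1 therefore apply again. They show that

$$\tau=\int T_N\prod_{i=1}^Nd\alpha_i(P_i)\,d\beta_i(Q_i) \tag{4.2}$$

gives a solution $u=c+2\partial_x^2\log\tau$ of (1.1) wherever $\tau\ne0$. Here the $\alpha_i$ and the $\beta_i$ are carried by two disjoint compact subsets of $\mathcal C\setminus\{P_\infty\}$, with fixed lifts to the universal cover.

**Theorem 4.1.** *Let $\mathbf n\in\mathbb Z^g$ and $\mathbf d\in\mathbb R^g$. There exist a real, bounded, analytic solution $u$ of (1.1) on $\mathbb R^3$ and an analytic loop $\Phi:\mathbb R/2\pi\mathbb Z\to\mathbb R^g/\mathbb Z^g$ of homotopy class $\mathbf n$ such that, for every $t$,*

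$$u(x+x',y+y',t)-u_{\mathbf d+\Phi(\phi)}(x+x',y+y',t)\to0\qquad(r\to\infty),$$

*uniformly in $\phi$ and locally uniformly in $(x',y')$.*

*Proof.* *Step 1: maximizers.* The function $h_\phi=\operatorname{Re}(\Omega_1\cos\phi+\Omega_2\sin\phi)$ is single-valued on each $\mathcal C_j$ with $j\ge1$. Its differential there is the restriction of an abelian differential with at most $2g+1$ zeros.

Each of these $g$ ovals contains at least two distinct zeros, and an even number counted with multiplicity. So each contains exactly two, both simple. As in Proposition 3.1, the maximizer $P_j(\phi)\in\mathcal C_j$ defines an analytic homeomorphism of some degree $\delta_j=\pm1$. The minimizer is $P_j(\phi+\pi)$.

*Step 2: placing the variables.* For $n_j\ne0$ put $\epsilon_j=\delta_j\operatorname{sgn}n_j$. In (4.2), let $|n_j|$ of the variables $P_i$ run over $\mathcal C_j$ if $\epsilon_j=1$. Let $|n_j|$ of the variables $Q_i$ do so if $\epsilon_j=-1$. Complete the shorter list by distinct fixed points off the ovals, whose measures are point masses.

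Parametrize a lift of each oval by $s\in[0,1)$, and trivialize $E$ along the lifts. On each lift $\operatorname{Im}A$ and $\operatorname{Im}\Omega_m$ are constant. So we can choose $\mathbf d'$ to make the argument of $\theta$ in (4.1) equal to $\mathbf z+\mathbf d+\sum\epsilon_j\operatorname{Re}A$, where the sum runs over the moving points. The exponent is $\sum\epsilon_j\operatorname{Re}\xi$ plus a fixed linear form, which we drop.

*Step 3: positivity.* For points $s,s'$ on two different ovals, $E$ does not vanish. Since $d_Pd_Q\log E$ is real, $\partial_s\partial_{s'}\arg E=0$. So $\arg E$ is a function of $s$ plus a function of $s'$.

For two points on the same oval, the same argument applies to $E/(s'-s)$, which is symmetric and nonzero on $[0,1)^2$. The fixed points contribute only factors that depend on one variable.

Let $s_{j1},s_{j2},\dots$ be the variables on $\mathcal C_j$. The quotient of prime forms in (4.1) is then a constant times a positive function times

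$$\prod_j\ \prod_{m<m'}(s_{jm'}-s_{jm})\ \prod_m e^{i\omega_j(s_{jm})},$$

where the real function $\omega_j$ depends only on the oval. Give the variable $s_{jm}$ the measure $s^{m-1}e^{-i\omega_j(s)}ds$.

The function $T_N$ is antisymmetric in the variables on each oval. So we may replace $\prod_ms_{jm}^{m-1}$ by the Vandermonde product divided by $|n_j|!$. Up to a constant this gives

$$\tau=\int\theta\Big(\mathbf z+\mathbf d+\sum\epsilon_j\operatorname{Re}A\Big)\exp\Big(\sum\epsilon_j\operatorname{Re}\xi\Big)\,dM,$$

where $M$ is a finite positive measure with full support on $\prod_j\mathcal C_j^{|n_j|}$. Hence $\tau>0$. The derivatives of the integrand are bounded by constant multiples of the integrand, so $u$ is bounded.

*Step 4: the far field.* By Laplace's principle, as $r\to\infty$ the points on $\mathcal C_j$ concentrate at $P_j(\phi_j)$. Here $\phi_j=\phi$ if $\epsilon_j=1$, and $\phi_j=\phi+\pi$ if $\epsilon_j=-1$. The subsequence argument following (3.3) gives the stated limit, with

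$$\Phi(\phi)=\sum_j\epsilon_j|n_j|\operatorname{Re}A\big(P_j(\phi_j)\big).$$

One turn around $\mathcal C_j$ increases $A$ by the $j$th unit vector. So the $j$th component of the class of $\Phi$ is $\epsilon_j|n_j|\delta_j=n_j$. ∎

We call $\mathbf n$ the *Burgers vector*. If the entries of $U$ are rationally independent, it is determined by $u$. Indeed, suppose $u_{\mathbf d}$ and $u_{\tilde{\mathbf d}}$ agree on a line parallel to the $x$-axis. The logarithm of the ratio of their theta functions is affine and bounded there, hence constant. By density the ratio is constant on the whole real torus, and comparing Fourier coefficients gives $\mathbf d=\tilde{\mathbf d}$.

## 5 Conclusions

We have extended the elliptic DL scheme by side conditions and proved its unique solvability for positive measures on non-crossing chords. Within this class, the nontrivial asymptotically cnoidal solutions are exactly those with $\nu=0$ and a measure $\mu$ that fills the oval $w'+\mathbb R$. They are dislocations with far-field phase $n\,s(\phi)$. For smooth data their long-time structure is governed by a single bounded arc. In genus $g$, every class in $\mathbb Z^g$ is realized.

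Several questions remain. Theorem 3.1 classifies the solutions of Theorem 2.2, not all solutions of (1.1). Theorem 3.2 concerns genus one, and it does not describe how the solitons fade near the two ends of $\Gamma$. The stability of the dislocations is not addressed here.

## References

[1] A.S. Fokas, M.J. Ablowitz, Linearization of the Korteweg–de Vries and Painlevé II equations, Phys. Rev. Lett. 47 (1981) 1096.

[2] A.S. Fokas, M.J. Ablowitz, On the inverse scattering and direct linearizing transforms for the Kadomtsev–Petviashvili equation, Phys. Lett. A 94 (1983) 67–70.

[3] P.M. Santini, M.J. Ablowitz, A.S. Fokas, The direct linearization of a class of nonlinear evolution equations, J. Math. Phys. 25 (1984) 2614–2619.

[4] C. Pöppe, D.H. Sattinger, Fredholm determinants and the τ function for the Kadomtsev–Petviashvili hierarchy, Publ. RIMS 24 (1988) 505–538.

[5] E.A. Kuznetsov, A.V. Mikhailov, Stability of stationary waves in nonlinear weakly dispersive media, Sov. Phys. JETP 40 (1974) 855–859.

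[6] F.W. Nijhoff, Y.Y. Sun, D.J. Zhang, Elliptic solutions of Boussinesq type lattice equations and the elliptic Nth root of unity, Commun. Math. Phys. 399 (2023) 599–650.

[7] X. Li, D.J. Zhang, Elliptic soliton solutions: τ functions, vertex operators and bilinear identities, J. Nonlinear Sci. 32 (2022) No. 70.

[8] X. Li, Y.Y. Sun, D.J. Zhang, The direct linearization scheme with the Lamé function: The KP equation and reductions, arXiv:2501.06476.

[9] S. Kakei, Solutions to the KP hierarchy with an elliptic background, arXiv:2310.11679.

[10] A. Nakayashiki, Vertex operators of the KP hierarchy and singular algebraic curves, Lett. Math. Phys. 114 (2024); arXiv:2309.08850.

[11] C. Shi, B.F. Feng, Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354.

[12] V. Prokofev, A. Zabrodin, Elliptic solitons in KP hierarchy revisited, arXiv:2612.13996.

[13] J.F. Nye, M.V. Berry, Dislocations in wave trains, Proc. R. Soc. Lond. A 336 (1974) 165–190.

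[14] E.A. Kuznetsov, Dislocations of soliton lattices: experiment and theory, arXiv:2603.29758.

[15] V.B. Matveev, M.A. Salle, Darboux Transformations and Solitons, Springer, 1991.

[16] I. Krichever, Amoebas, Ronkin function and Monge–Ampère measures of algebraic curves with marked points, arXiv:1310.8472.

[17] A.I. Bobenko, N. Bobenko, Yu.B. Suris, Dimers and M-curves, arXiv:2402.08798.

[18] I.A. Anders, V.P. Kotlyarov, E.Ya. Khruslov, Curved asymptotic solitons of the Kadomtsev–Petviashvili equation, Theor. Math. Phys. 99 (1994) 402–408.

[19] G. Frobenius, Ueber die elliptischen Functionen zweiter Art, J. Reine Angew. Math. 93 (1882) 53–68.

[20] J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.

[21] B.A. Dubrovin, S.M. Natanzon, Real theta-function solutions of the Kadomtsev–Petviashvili equation, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988) 267–286.
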